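\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\calC{{\mathcal C}}
\def\calD{{\mathcal D}}
\def\calI{{\mathcal I}}
\def\calP{{\mathcal P}}
\def\calQ{{\mathcal Q}}
\def\calS{{\mathcal S}}
\def\ZZ{{\mathbb Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Clamped intervals and signed trees]{Clamped Intervals, Signed Trees and the Derived Category of a Poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two results of Diveris, Purin and Webb: that a clamped interval of a poset shares a region of its derived Auslander-Reiten quiver with the whole poset, and that certain trees occur as tree classes of lattices, with a wing consisting of modules. The first is checked on a set of generators. The second comes from an explicit tilting module, whose construction works for every finite tree.
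\end{abstract}

\maketitle

\section{Introduction}

Let $\calP$ be a finite poset and let $k\calP$ be its incidence algebra over a field $k$. We are concerned with reading off the Auslander-Reiten quiver of the bounded derived category $D^b(k\calP)$ from the order relation on $\calP$.

Diveris, Purin and Webb \cite{DPW} approached this problem by means of \textit{clamped} intervals, and reached two principal results. The first \cite[Corollary 2.4]{DPW} identifies a region that the quiver of $\calP$ has in common with the quiver of any clamped interval. The second \cite[Theorem 4.8]{DPW} starts from a finite tree $T$ in which no two vertices of valence at least 3 are adjacent. It produces a lattice whose largest indecomposable projective lies in a component of tree class $T$, at a prescribed extreme vertex, and determines a wing consisting of modules. They obtain the first result by comparing minimal resolutions under induction and coinduction. They deduce the second from it by computing the Auslander-Reiten triangles along which the copied regions are glued, assembling a slice, showing that the slice is a tilting complex, and running a further induction through the wing.

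We prove both results in full, and independently of each other. For the first, we evaluate the Serre functor on the modules $P_x/P_b$. For the second, we write down a tilting module with one summand for each vertex of $T$, and no Auslander-Reiten triangle is computed. The statement about the wing then follows from the fact that the constant functor has a non-zero map to every indecomposable injective. The condition on valences is needed only to place the lattice in the class $\calI\calC^+$ of \cite{DPW}; the other conclusions hold for all trees.

Several ingredients have precedents. For the posets called $\calI\calC$ in \cite{DPW}, the summands of our tilting module are those of the slice in \cite[Proposition 4.3]{DPW}, and for the trees treated there our lattice is essentially theirs. Our inductive step is an instance of the method of Barot and Lenzing \cite{BL} for extending a derived equivalence to one-point extensions. Ladkani \cite[Corollary 1.5]{Lad2} showed that adjoining a least element to a poset and adjoining a greatest element give derived equivalent results; see \cite{CR} for a tilting complex that does this. His result already implies that the path algebra of any tree is derived equivalent to some lattice: orient the tree away from an extreme vertex and move that vertex from the bottom to the top. We claim no novelty for that bare statement. Finally, the argument for the wing is a variant of the classical connection between sincere modules and slices \cite{Rin}.

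Section 2 contains a lemma on convex subposets and the theorem on clamped intervals. In Section 3 we attach a poset to a signed tree and find its tilting module, and in Section 4 we choose the signs so as to obtain a lattice. We use no result of \cite{DPW}. Our reference for derived categories and Auslander-Reiten triangles is \cite{Hap}, and the standard facts we need are stated as they arise.

\section{Convex subposets and clamped intervals}

We regard a $k\calP$-module as a covariant functor from $\calP$ to finite dimensional vector spaces. A subposet $\calQ$ is \textit{convex} if it contains every element lying between two of its elements. In that case $k\calQ$-modules may be extended by zero to $\calP$, and $k_\calQ$ denotes the extension of the constant functor $k$. The simple modules are the $k_x=k_{\{x\}}$, the indecomposable projectives are the $P_x=k_{\{y\,:\,y\ge x\}}$, and the indecomposable injectives are the $I_x=k_{\{y\,:\,y\le x\}}$. Morphisms are taken in the derived category, and we put $\Hom^\bullet(M,N)=\bigoplus_i\Hom(M,N[i])$. For any complex $M$ we have
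\begin{equation}\label{evaluation}
\Hom(P_x[i],M)\cong H_i(M)(x),\qquad \Hom(M,I_x[i])\cong H_i(M)(x)^*.
\end{equation}

The algebra $k\calP$ has finite global dimension \cite{Mit}. Hence $D^b(k\calP)$ is the homotopy category of bounded complexes of projectives, and also of injectives. It has a Serre functor $\nu$, the derived Nakayama functor, which is a triangle equivalence with $\nu P_x=I_x$. Each indecomposable $N$ is the end of an Auslander-Reiten triangle
\begin{equation}\label{AR}
\tau N\to E\to N\to \tau N[1],\qquad \tau=\nu[-1].
\end{equation}
This triangle is determined up to isomorphism by three properties: its first and third terms are indecomposable, its last map is non-zero, and each map to $N$ that is not a split epimorphism factors through $E$. See \cite[I.4]{Hap}.

Let $\calD_\calQ$ be the full triangulated subcategory of $D^b(k\calP)$ whose objects are the complexes with homology supported on $\calQ$. The following lemma is well known; compare \cite{Lad1}.

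\begin{lemma}\label{convex}
If $\calQ$ is convex in $\calP$, then extension by zero is an equivalence $D^b(k\calQ)\to\calD_\calQ$, and restriction $\downarrow_\calQ$ is inverse to it.
\end{lemma}

\begin{proof}
On modules, extension by zero is exact and fully faithful. It preserves projectives when $\calQ$ is closed upwards, and injectives when $\calQ$ is closed downwards, so in these two cases it is fully faithful on derived categories. The general case is a composite of the two, because a convex subposet is closed downwards in its upward closure. The essential image is the triangulated subcategory generated by the simple modules $k_x$ with $x\in\calQ$, which is $\calD_\calQ$. Extension followed by restriction is the identity.
\end{proof}

Following \cite{DPW}, an interval $[a,b]$ is \textit{clamped} in $\calP$ if every element $\ge a$ is comparable with $b$ and every element $\le b$ is comparable with $a$. This condition is self-dual, and $[a,b]$ is always clamped in itself. The next theorem contains Proposition 2.2 and Corollary 2.4 of \cite{DPW}.

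\begin{theorem}\label{clamping}
Let $\calQ=[a,b]$ be clamped in $\calP$.
\begin{enumerate}
\item The Serre functor restricts to an equivalence $\calD_{[a,b)}\to\calD_{(a,b]}$, and $(\nu N)\downarrow_\calQ\cong\nu(N\downarrow_\calQ)$ for all $N\in\calD_{[a,b)}$.
\item In the Auslander-Reiten quiver of $D^b(k\calP)$, let $\Theta$ be the union of the meshes that end in $\calD_{[a,b)}$ or start in $\calD_{(a,b]}$. Define $\Theta'$ in the same way for $D^b(k\calQ)$. Then every vertex of $\Theta$ lies in $\calD_\calQ$, and restriction is an isomorphism $\Theta\to\Theta'$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $x\in[a,b)$. Every element $\ge x$ is comparable with $b$, so $P_x/P_b=k_{[x,b)}$. These modules are the indecomposable projectives of the poset $[a,b)$, so they generate $\calD_{[a,b)}$ by Lemma~\ref{convex}. The functor $\nu$ takes the inclusion $P_b\to P_x$ to a non-zero map $I_b\to I_x$, which is a scalar multiple of the projection. Therefore
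$$
\nu(P_x/P_b)\cong k_Y[1],\qquad\text{where } Y=\{y : y\le b,\ y\not\le x\}.
$$
An element of $Y$ is comparable with $a$ and is not $\le a$, so $Y\subseteq(a,b]$. This proves that $\nu\calD_{[a,b)}\subseteq\calD_{(a,b]}$, and dually $\nu^{-1}\calD_{(a,b]}\subseteq\calD_{[a,b)}$. For $N\in\calD_{[a,b)}$ the object $\nu N$ thus lies in $\calD_\calQ$, where it represents the functor $\Hom(N,-)^*$. By Lemma~\ref{convex} its restriction is $\nu(N\downarrow_\calQ)$.

(2) By (1), applied to $\calP$ and to $\calQ$, the meshes of $\Theta$ and of $\Theta'$ are exactly those whose right hand term has homology supported on $[a,b)$. By Lemma~\ref{convex}, restriction is a bijection between the two sets of right hand terms. Let $N$ be such a term for $\calP$. In the triangle \eqref{AR} both $N$ and $\tau N$ lie in $\calD_\calQ$, and hence so does $E$. The three properties that determine this triangle remain true in the full subcategory $\calD_\calQ$. It therefore restricts to the Auslander-Reiten triangle of $D^b(k\calQ)$ ending at $N\downarrow_\calQ$. Since restriction is an equivalence on $\calD_\calQ$, it preserves isomorphism classes, endomorphism rings and the decomposition of $E$. So it matches the vertices, the arrows with their valuations, and the translation of $\Theta$ with those of $\Theta'$.
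\end{proof}

\section{Posets built from signed trees}

By a \textit{signed tree} we mean a finite rooted tree $T$ with a sign $+$ or $-$ at each vertex. Working from the leaves towards the root, we define a poset $\calP_v$ for each vertex $v$. Take the disjoint union of the posets $\calP_c$, where $c$ runs through the children of $v$, and adjoin $v$ to it,
\begin{center}
as least element if $v$ has sign $-$, \ as greatest element if $v$ has sign $+$.
\end{center}
The \textit{poset of $T$} is $\calP=\calP_r$, where $r$ is the root. Its elements are the vertices of $T$, and two distinct elements are comparable exactly when one is a descendant of the other.

Each $\calP_c$ is convex in the poset of its parent, and hence in $\calP$. We may therefore put
$$
M_v=k_{\calP_v},\qquad\text{so that } M_r=k_\calP.
$$
Let $c$ be a child of $v$. If $v$ has sign $-$ there is an inclusion $M_c\to M_v$, and if $v$ has sign $+$ there is a projection $M_v\to M_c$. We orient each edge of $T$ in the direction of its map, and call the resulting quiver $\Delta$. Paths in $\Delta$ are directed, and may have length 0.

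\begin{proposition}\label{tilting}
If $\Delta$ has a path from $u$ to $v$, then the composite of the maps along it is a basis of $\Hom^\bullet(M_u,M_v)$. Otherwise $\Hom^\bullet(M_u,M_v)=0$. The modules $M_v$ generate $D^b(k\calP)$ as a triangulated category.
\end{proposition}

\begin{proof}
We use induction on the number of vertices. Vector space duality reverses the order, changes all the signs and reverses $\Delta$, so we may suppose that $r$ has sign $-$. Then $r$ is the least element of $\calP$ and a sink of $\Delta$. We have $M_r=P_r$, $k_r=I_r$, and an exact sequence
\begin{equation}\label{radical}
0\to\bigoplus_c M_c\to M_r\to I_r\to 0,
\end{equation}
where $c$ runs through the children of $r$. There are three cases.

If $u=r$, then $\Hom^\bullet(M_u,M_v)\cong M_v(r)$ by \eqref{evaluation}. This is $k$ when $v=r$ and 0 otherwise, as required for a sink.

If $u\ne r$ and $v\ne r$, then Lemma~\ref{convex} allows us to compute over the disjoint union $\calP-\{r\}=\bigsqcup_c\calP_c$, whose derived category is the product of the $D^b(k\calP_c)$. No path from $u$ to $v$ passes through $r$, so the claim holds by induction.

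If $u\ne r$ and $v=r$, then $\Hom^\bullet(M_u,I_r)=0$ by \eqref{evaluation}, and so \eqref{radical} gives an isomorphism
$$
\bigoplus_c\Hom^\bullet(M_u,M_c)\to\Hom^\bullet(M_u,M_r).
$$
The paths from $u$ to $r$ are the paths from $u$ to some $c$ followed by the arrow $c\to r$, so the claim follows from the previous case.

Finally, by induction the subcategory generated by the $M_v$ contains every simple module other than $k_r$, and it contains $k_r$ by \eqref{radical}.
\end{proof}

We recall two terms from \cite{DPW}. A \textit{slice} of an Auslander-Reiten component is a connected subgraph that is maximal subject to never containing both $X$ and $\tau X$. In $\ZZ T$ this amounts to a connected subgraph meeting every $\tau$-orbit exactly once. The \textit{wing} of a vertex consists of the vertices that lie on a common slice with it.

We also need three classical facts \cite[I.5]{Hap} about the path algebra $\Lambda$ of an orientation of a finite tree $T$.
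\begin{itemize}
\item[(a)] Each indecomposable object of $D^b(\Lambda)$ has homology in only one degree.
\item[(b)] The indecomposable projective $\Lambda$-modules form a slice of an Auslander-Reiten component $\ZZ T$ of $D^b(\Lambda)$. The projective at $v$ lies in the $\tau$-orbit indexed by $v$.
\item[(c)] Any slice of this component is carried to the indecomposable projectives by a triangle equivalence $D^b(\Lambda)\to D^b(\Lambda')$, where $\Lambda'$ is the path algebra of an orientation of $T$. All orientations occur in this way.
\end{itemize}
The equivalences in (c) are composites of the reflection functors of \cite{BGP}. Indeed, any two slices are linked by steps that replace a source $X$ by $\tau^{-1}X$ or a sink $X$ by $\tau X$, and each such step is a reflection.

\begin{corollary}\label{component}
Let $\calP$ be the poset of a signed tree $T$.
\begin{enumerate}
\item The algebra $k\calP$ is derived equivalent to the path algebra of every orientation of $T$.
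\item The $M_v$ form a slice of an Auslander-Reiten component $\ZZ T$ of $D^b(k\calP)$, with $M_v$ in the $\tau$-orbit indexed by $v$.
\item Every object in the wing of $k_\calP$ is a module.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $U=\bigoplus_v M_v$. By Proposition~\ref{tilting}, $U$ is a tilting complex: it is perfect, its summands generate, and $\Hom(U,U[i])=0$ for $i\ne0$. Rickard's theorem \cite{Ric} then provides a triangle equivalence from $D^b(k\calP)$ to the bounded derived category of right $\End(U)$-modules, taking $U$ to the regular module. By the same proposition $\End(U)$ is the path algebra of $\Delta$, and $M_v$ goes to the projective at $v$. Now (1) and (2) follow from (c) and (b).

For (3), let $X$ lie on a slice with $k_\calP$. By (c) there is a triangle equivalence $F:D^b(k\calP)\to D^b(\Lambda')$ for which $FX$ and $Fk_\calP$ are both projective modules. Let $x\in\calP$. By (a), $FI_x$ has homology in only one degree. This degree is 0, because $Fk_\calP$ is projective and $\Hom(k_\calP,I_x)\ne0$. Since $FX$ is projective too, for $i\ne 0$ we obtain
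$$
H_i(X)(x)^*\cong\Hom(X,I_x[i])\cong\Hom(FX,FI_x[i])=0.
$$
This holds for every $x$, so $X$ is a module.
\end{proof}

\section{Lattices with a prescribed tree class}

The class $\calI\calC^+$ of \cite{DPW} is generated from the one-element poset by two operations:
\begin{itemize}
\item[(i)] adjoin a least element $\alpha$ and a greatest element $\omega$ to a disjoint union, possibly empty, of posets already obtained;
\item[(ii)] adjoin a new least element to a single poset already obtained.
\end{itemize}
Using (i) alone gives the class $\calI\calC$ of posets obtained by iterated clamping.

All of these are posets of signed trees. For (i), take a root $\omega$ of sign $+$ with a single child $\alpha$ of sign $-$, and make the roots of the earlier trees the children of $\alpha$. For (ii), add a new root of sign $-$. Thus Corollary~\ref{component} includes the description of the posets in $\calI\calC$ given in \cite[Corollary 4.4]{DPW}. In particular, $k_\calP$ is the only module of the slice $\{M_v\}$ with the root $\omega$ in its support, as Hypothesis 4.2 of that paper requires.

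We now start from the tree. A vertex is \textit{extreme} if its valence is at most 1, and is a \textit{branch vertex} if its valence is at least 3. The largest indecomposable projective module of a lattice $\calP$ is $k_\calP$. When no two branch vertices are adjacent, the following is \cite[Theorem 4.8]{DPW}.

\begin{theorem}\label{lattice}
Let $T$ be any finite tree and let $p$ be an extreme vertex of $T$. There is a lattice $\calP$ such that
\begin{enumerate}
\item the Auslander-Reiten component of $D^b(k\calP)$ containing $k_\calP$ is $\ZZ T$, and so has tree class $T$;
\item $k_\calP$ lies in the $\tau$-orbit indexed by $p$;
\item every object in the wing of $k_\calP$ is a module;
\item if no two branch vertices of $T$ are adjacent, then $\calP\in\calI\calC^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $p$ as the root, so that the branch vertices are those with at least two children. Give them the sign $+$, give all other vertices the sign $-$, and let $\calP$ be the poset of this signed tree. Then (1), (2) and (3) hold by Corollary~\ref{component}.

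We check that $\calP$ is a lattice. Its least element is $p$. Walk away from $p$ as far as the first vertex $w$ that does not have exactly one child. The vertices before $w$ have sign $-$, and so are less than $w$. Any remaining vertices are descendants of $w$, and if there are any then $w$ has sign $+$. Hence $w$ is the greatest element. Now let $x$ and $y$ be incomparable, so that neither is a descendant of the other. An element comparable with both must be a common ancestor, and the common ancestors are pairwise comparable. So the upper bounds of $\{x,y\}$ form a non-empty chain, as do the lower bounds, and the join and meet exist.

For (4), we show by induction on the size of $\calP_v$ that $\calP_v\in\calI\calC^+$ whenever $v$ is not a branch vertex. If $v$ has no child, then $\calP_v$ is a point. Otherwise it has a single child $c$. If $c$ is not a branch vertex, then $\calP_v$ arises from $\calP_c$ by (ii). If $c$ is a branch vertex, then none of its children $d$ is one, and $\calP_v$ arises from the $\calP_d$ by (i), with $\alpha=v$ and $\omega=c$. Taking $v=p$ completes the proof.
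\end{proof}

\begin{example}
The smallest tree with adjacent branch vertices is $\widetilde D_5$. Let its edges be $pc$, $cx$, $cd$, $dy$ and $dz$, so that $c$ and $d$ receive the sign $+$. The covering relations of the lattice $\calP$ are
$$
p<x<c,\qquad p<y<d,\qquad p<z<d,\qquad d<c,
$$
and the slice of Corollary~\ref{component} is
$$
\begin{array}{ccccccc}
k_\calP&\longleftarrow&k_{\calP-\{p\}}&\longrightarrow&k_{\{y,z,d\}}&\longrightarrow&k_y\\
&&\big\downarrow&&\big\downarrow&&\\
&&k_x&&k_z&&
\end{array}
$$
\end{example}

\end{document}
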